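\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dgf}[1]{\langle #1\rangle}
\newcommand{\half}{\lfloor n/2\rfloor}
\newcommand{\wloc}{w_{\mathrm{loc}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\newcommand{\newpara}{\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

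\begin{document}

\title{\textbf{On the local-global principle for Witt indices in pencils of quadratic forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quertier conjectured that the largest Witt index in a nonsingular pencil of rational quadratic forms is the minimum of the corresponding local quantities. We show that this is true in $n$ variables if and only if $n\le 3$, and we give an explicit counterexample in nine variables. Over any number field, only the index $\half$ can violate the principle. For every number field and every $n\ge 6$ we construct a Zariski dense set of counterexamples, each of which remains one over all extensions of odd degree. For odd $n$, we prove that an example with this last property must have reducible discriminant.
\end{abstract}

\section{Introduction}

A classical way to find a common zero of two quadratic forms $f,g$ in $n$ variables is to look for a member $\lambda f+\mu g$ of their pencil that vanishes on a large subspace, and then to solve a single equation on that subspace. Mordell \cite{Mor59} used it to prove the Hasse principle over $\Q$ for $n\ge 13$. The range was extended to $n\ge 11$ by Swinnerton-Dyer \cite{SD64}, and to $n\ge 9$ by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS87}. Members of large Witt index are again essential in Heath-Brown's treatment of $n=8$ (\cite{HB18}, see also \cite{CT24}), and in Quertier's algorithms for computing a common zero (\cite{Que16a}, \cite{Que16b}).

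It is therefore natural to ask how large the Witt index of a member can be made. Over $p$-adic fields this was studied by Hall \cite{Hal24}. Over $\Q$, Quertier made two conjectures in his thesis. One predicted that the largest conceivable index is always attained. He recently refuted it for $n=9$ by means of a $2$-adic obstruction \cite{Que26}. The other, \cite[Conjecture\;10.2.7]{Que16a}, predicts that the largest index in the rational pencil is the minimum over all places of the largest indices in the local pencils. It is restated in \cite{Que26} as an open problem and proposed there as the correct statement.

The closest earlier work concerns $n=5$, where a member of index $2$ corresponds to a quadratic point on a quartic del Pezzo surface. Creutz and Viray proved that such points always exist over local fields \cite{CV23}, but not always over $\Q$ \cite{CV24}. As we explain in Section\;\ref{sec5}, this already contradicts the conjecture in five variables. By the main theorem of \cite{CV23}, however, a quadratic point always appears after an extension of odd degree.

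In this paper we decide the conjecture for every $n$. Our counterexamples exist over all number fields and survive all extensions of odd degree.

\medskip

\noindent{\bf Notation and terminology.} Let $F$ be a number field with ring of integers $\cO_F$. Its completion at a place $v$ is $F_v$, with valuation ring $\cO_v$ if $v$ is finite. For quadratic forms we follow \cite{Lam05}. The hyperbolic plane is $\bH$. A nondegenerate form $q$ of dimension $k$ has Witt index $\ind q$ and signed discriminant $d_{\pm}(q)=(-1)^{k(k-1)/2}\det q$. For an arbitrary form $q$, we write $\an(q)$ for the dimension of the anisotropic kernel of the nondegenerate part of $q$. The symbol $(a,b)$ denotes a quaternion algebra or its Brauer class.

\begin{defn}\label{D1.1}
Let $f,g$ be quadratic forms in $n\ge 2$ variables over $F$. A \emph{member} of their pencil over an extension $E$ of $F$ is a form $\lambda f+\mu g$ with $(\lambda,\mu)\in E^2\setminus\{0\}$. The pencil is \emph{nonsingular} if its \emph{discriminant} $\Delta(\lambda,\mu)=\det(\lambda f+\mu g)$ is nonzero and has no repeated factor. In that case let $w(E)$ be the largest Witt index of a nondegenerate member over $E$, and put $\wloc=\min_v w(F_v)$.
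\end{defn}

Thus $w(F)\le\wloc\le\half$, and the conjecture says that $w(\Q)=\wloc$. Whether degenerate members are admitted makes no difference to the truth of the conjecture in the examples we construct; see Lemma\;\ref{L2.4} and the wording of Theorem\;\ref{T1.3}.

We first record the range in which the principle holds. The argument is the one used for $n=8$ in \cite{HB18} and \cite{CT24}, and we claim no novelty for it.

\begin{thm}\label{T1.2}
Every nonsingular pencil over $F$ satisfies $w(F)\ge\wloc-1$. If $\wloc<\half$ or $n\le 3$, then $w(F)=\wloc$.
\end{thm}
\begin{proof}
Apply Proposition\;\ref{P2.5}, and Lemma\;\ref{L2.3} when $n\le 3$.
\end{proof}

Our main result is that the remaining case fails.

\begin{thm}\label{T1.3}
Let $F$ be any number field and let $n\ge 4$, $n\neq 5$. There is a nonsingular pencil in $n$ variables over $F$ with the following properties:
\begin{enumerate}
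\item $w(F_v)=\half$ for every place $v$.
\item If $E/F$ is a finite extension of odd degree, then no member over $E$, degenerate or not, vanishes on a subspace of dimension $\half$.
\end{enumerate}
For $n\ge 6$, the pairs $(f,g)$ with these properties are Zariski dense in the space of all pairs.
\end{thm}
\begin{proof}
See Propositions\;\ref{P4.2} and \ref{P5.2}.
\end{proof}

The following example in nine variables is verified in \eqref{E4.3}.

\begin{thm}\label{T1.4}
The forms
\begin{align*}
f&=x_1^2+3x_2^2-14x_3^2-42x_4^2+x_5^2-6x_6^2-6x_7^2-2x_8^2-2x_9^2,\\
g&=x_1^2+12x_1x_2+3x_2^2+14(x_3^2+12x_3x_4+3x_4^2)+6(x_6^2-x_7^2+x_8^2-x_9^2)
\end{align*}
span a nonsingular pencil over $\Q$ with $w(\Q_v)=4$ for every place $v$, and $w(E)=3$ for every number field $E$ of odd degree.
\end{thm}

\begin{coro}\label{C1.5}
The equality $w(\Q)=\wloc$ holds for all nonsingular rational pencils in $n$ variables if and only if $n\le 3$.
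\end{coro}
\begin{proof}
Combine Theorems\;\ref{T1.2} and \ref{T1.3} with Proposition\;\ref{P5.3}.
\end{proof}

Our examples have reducible discriminant. For odd $n$ this cannot be avoided, by the next result, which is proved in Section\;\ref{sec6}.

\begin{thm}\label{T1.6}
Suppose that $n$ is odd and that $\Delta$ is irreducible over $F$. Then $w(E)\ge\wloc$ for some finite extension $E/F$ of odd degree.
\end{thm}

We do not know whether one can take $E=F$ here.

\section{Witt indices over local and global fields}\label{sec2}

\newpara\label{N2.1} We shall use the following standard facts. For (a)--(e) see \cite[Chapters V and VI]{Lam05}.
\begin{enumerate}
\item[(a)] The Witt index of a nondegenerate form over a number field is the minimum of its local Witt indices.
\item[(b)] Over $F_v$, the isometry class of a nondegenerate form is locally constant as a function of its coefficients.
\item[(c)] A unimodular form of dimension $k$ over a nondyadic local field has Witt index at least $\lfloor (k-1)/2\rfloor$.
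\item[(d)] Quaternion algebras with similar norm forms are isomorphic. Over a nonarchimedean local field, a quaternion norm form is isometric to all its nonzero scalar multiples.
\item[(e)] A nondegenerate form $q$ of dimension $2m+1$ has a Clifford invariant in the Brauer group, compatible with field extensions, which vanishes if $\ind q=m$. Over a nonarchimedean local field the converse holds.
\item[(f)] (Reciprocity.) The local invariants of a Brauer class over a number field have sum $0$ in $\Q/\Z$. Restriction to a finite extension of a local field multiplies the invariant by the degree.
\item[(g)] (Dirichlet's theorem for ray classes.) Let $S$ be a finite set of places of a number field $K$, containing the archimedean ones. There is $\xi\in K^*$ that is arbitrarily close to given nonzero elements at the finite places of $S$, has given signs at the real places, and is a unit outside $S$ except at one place, where it has valuation $1$.
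\end{enumerate}

\newpara\label{N2.2} Fix a nonsingular pencil over $F$. The corank of a member is at most the multiplicity of the corresponding root of $\Delta$, so it is at most $1$.

Call a finite place $v$ \emph{good} if it is nondyadic, $f$ and $g$ are $v$-integral, and the reduced pencil is nonsingular. Almost all places are good.

If $f$ is nondegenerate, then over $\overline F$ the pair is equivalent to $(\sum x_i^2,-\sum\theta_ix_i^2)$, where the $\theta_i$ are the roots of $\det(Tf+g)$. So the polynomial $\det(Tf+g)/\det f$ determines the pair up to $\mathrm{GL}_n(\overline F)$.

\begin{lemma}\label{L2.3}
Suppose $F^n=U\oplus U'$, where $\dim U\ge 2$ and the sum is orthogonal for both $f$ and $g$. (The case $U'=0$ is allowed.) Then some nondegenerate member over $F$ is isotropic on $U$.
\end{lemma}
\begin{proof}
Up to scalars there are $n$ degenerate members over $\overline F$. Since they have corank $1$, none vanishes identically on $U$. Choose $x\in U$ at which none of them vanishes. Some member over $F$ vanishes at $x$, and it is nondegenerate.
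\end{proof}

\begin{lemma}\label{L2.4}
Let $1\le m\le n/2$. If some member over $F_v$ vanishes on a subspace of dimension $m$, then $w(F_v)\ge m$.
\end{lemma}
\begin{proof}
We may assume that the member is degenerate, say $q=q'\bot\dgf{0}$ with radical $F_ve$. Then $\ind q'\ge m-1$, so $q'\cong\bH^{m-1}\bot q''$ with $\dim q''\ge 1$. Let $h$ be a member not proportional to $q$. We have
\[
\det(q+sh)=s\,h(e)\det q'+O(s^2),
\]
and $h(e)\neq 0$ because the roots of $\Delta$ are simple. By \eqref{N2.1}(b) and a comparison of determinants, $q+sh\cong q'\bot\dgf{s\,h(e)}$ for small $s\neq 0$. Choose the square class of $s$ so that $q''$ represents $-s\,h(e)$.
\end{proof}

\begin{prop}\label{P2.5}
If $2m\le n-2$ and $\wloc\ge m$, then $w(F)\ge m$.
\end{prop}
\begin{proof}
By weak approximation and \eqref{N2.1}(b), some nondegenerate member $q$ over $F$ has index at least $m$ at each of the finitely many places that are not good. At a good place, scale $(\lambda,\mu)$ to be primitive. The reduction of $q$ then has rank at least $n-1$, so $q$ has a unimodular subform of dimension $n-1$. Its local index is at least $\lfloor(n-2)/2\rfloor\ge m$ by \eqref{N2.1}(c). Now apply \eqref{N2.1}(a).
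\end{proof}

\section{Split pencils and their twists}\label{sec3}

We start from a well known pencil whose members share a large isotropic subspace (see e.g. \cite{Sko10}, \cite{Wan18}), and we rescale two binary summands of it.

\medskip

\newpara\label{N3.1} Let $P\in F[T]$ be monic and separable of degree $n$. Put $A=F[T]/(P)$ and let $\theta$ be the class of $T$. We write $P(\lambda,\mu)=\mu^nP(\lambda/\mu)$, and similarly for other polynomials. Let $s(x)$ be the coefficient of $\theta^{n-1}$ in $x\in A$ with respect to the power basis. By Euler's formula, $s(x)=\mathrm{Tr}_{A/F}(x/P'(\theta))$. Define a pencil on $A$ by
\[
q_{\lambda,\mu}(x)=s\big((\lambda-\mu\theta)x^2\big).
\]
In the power basis, the matrix of $s(xy)$ has ones on the antidiagonal and zeros above it. So for $u\in A$ the form $s(ux^2)$ has signed discriminant $N_{A/F}(u)$. In particular $d_\pm(q_{\lambda,\mu})=P(\lambda,\mu)$, and the pencil is nonsingular.

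\begin{lemma}\label{L3.2}
Put $k=\lfloor(n-1)/2\rfloor$. Let $q=q_{\lambda,\mu}$ be a member over an extension of $F$, and let $r$ be its corank.
\begin{enumerate}
\item $q$ vanishes on the span $W$ of $1,\theta,\dots,\theta^{k-1}$, and $\an(q)\le n-r-2k$.
\item If $r=0$, and either $n$ is odd or $P(\lambda,\mu)$ is a square, then $\ind q=\half$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\neq x\in W$, the element $(\lambda-\mu\theta)x^2$ is a nonzero polynomial in $\theta$ of degree at most $2k-1\le n-2$. Hence $q(x)=0$. Also $x$ is not in the radical of $q$, which is the annihilator of $\lambda-\mu\theta$. This proves (1), and (2) for odd $n$. For even $n$ the form $q$ is $\bH^k$ plus a binary form of signed discriminant $P(\lambda,\mu)$.
\end{proof}

\newpara\label{N3.3} Suppose now that $P=G_1G_2H$, with monic factors and $\deg G_1=\deg G_2=2$. The corresponding decomposition $A=A_1\times A_2\times A_3$ is orthogonal for all members. Write $q_{\lambda,\mu}=B_1\bot B_2\bot B_3$ accordingly. For $i=1,2$ put
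\[
c_i=N_{A_i/F}\big((P/G_i)(\theta)\big)=\Res(G_i,P/G_i).
\]
On $A_i$ we have $P'(\theta)=G_i'(\theta)(P/G_i)(\theta)$. Applying \eqref{N3.1} to $G_i$, we obtain
\begin{equation}\label{E3.3.1}
d_\pm(B_i)=c_i\,G_i(\lambda,\mu)\quad\text{up to nonzero squares}\quad(i=1,2).
\end{equation}
For $a,b\in F^*$ we define the \emph{twisted pencil}
\[
Q_{\lambda,\mu}=aB_1\bot bB_2\bot B_3 .
\]
Its discriminant is a constant multiple of $P(\lambda,\mu)$, so it is nonsingular. If $(\lambda,\mu)\in E^2$ and $(G_1G_2)(\lambda,\mu)\neq 0$, we put
\[
\alpha_1=\big(a,\,c_1G_1(\lambda,\mu)\big),\qquad \alpha_2=\big(b,\,c_2G_2(\lambda,\mu)\big)\qquad\text{in }\Br(E).
\]

\begin{lemma}\label{L3.4}
Keep this notation, and write $q=q_{\lambda,\mu}$ and $Q=Q_{\lambda,\mu}$.
\begin{enumerate}
\item If $Q$ vanishes on a subspace of dimension $\half$, then $\alpha_1=\alpha_2$.
\item If $\alpha_1=\alpha_2=0$, or if $E$ is a nonarchimedean local field and $\alpha_1=\alpha_2$, then $Q\cong q$.
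\end{enumerate}
\end{lemma}
\begin{proof}
The forms $Q$ and $q$ have the same corank $r$. The difference of their nondegenerate parts is Witt equivalent to
\begin{equation}\label{E3.4.1}
\varphi=\big(\dgf{a,-1}\otimes B_1\big)\bot\big(\dgf{b,-1}\otimes B_2\big).
\end{equation}
By \eqref{E3.3.1}, the two summands are scalar multiples of the norm forms of $\alpha_1$ and $\alpha_2$.

(1) The nondegenerate part of $Q$ has index at least $\half-r$, so $\an(Q)\le n+r-2\half$. With Lemma\;\ref{L3.2}(1) this gives
\[
\an(\varphi)\le\an(Q)+\an(q)\le 2n-2\half-2\lfloor(n-1)/2\rfloor=2.
\]
Since $\varphi$ has even dimension and square signed discriminant, it is hyperbolic. Its two summands are therefore similar, and $\alpha_1=\alpha_2$ by \eqref{N2.1}(d).

(2) The form $\varphi$ is hyperbolic: this is clear in the first case, and follows from \eqref{N2.1}(d) in the second. So the nondegenerate parts of $Q$ and $q$ are isometric.
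\end{proof}

\section{Counterexamples for $n\ge 6$}\label{sec4}

The obstruction is a reciprocity argument of the kind introduced by Iskovskikh \cite{Isk71} for conic bundles. It is important that $a$ and $b$ are independent, since this allows us to choose them after the polynomials.

\begin{prop}\label{P4.1}
In \eqref{N3.3}, assume that $G_1,G_2,H\in\cO_F[T]$ and that $G_1,G_2$ are irreducible over $F$. Let $v_0$ be a finite nondyadic place, and suppose that the following hold:
\begin{enumerate}
\item At $v_0$, the resultant $\Res(G_1,G_2)$ is a unit, $c_1$ and $c_2$ have odd valuation, and $a$ and $b$ are nonsquare units.
\item At every place $v\neq v_0$, either one of $a,b$ is a square, or $v$ is finite and nondyadic and $a,b,c_1,c_2$ are all units.
\end{enumerate}
Then the twisted pencil has property {\rm(2)} of Theorem\;{\rm\ref{T1.3}}.
\end{prop}
\begin{proof}
Suppose that $[E:F]$ is odd and that a member $Q_{\lambda,\mu}$ over $E$ vanishes on a subspace of dimension $\half$. The $G_i$ have no root in $E$, so Lemma\;\ref{L3.4}(1) gives a class $\beta=\alpha_1=\alpha_2\in\Br(E)$. We compute its invariant at a place $u$ of $E$ lying over $v$.

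If $a$ or $b$ is a square in $F_v$, then $\inv_u\beta=0$.

Otherwise $v$ is finite and nondyadic, and $a,b$ are units. The resultant $\Res(G_1,G_2)$ is a unit too; for $v\neq v_0$ this is because it divides $c_1$. Scaling $(\lambda,\mu)$ over $E_u$ does not change the $\alpha_i$, so we may take this vector primitive at $u$. Then one of $G_1(\lambda,\mu)$ and $G_2(\lambda,\mu)$ is a unit. A symbol formed from two units is trivial at $u$. Hence over $E_u$ we have $\beta=(a,c_1)$ or $\beta=(b,c_2)$. Both of these classes come from $F_v$, where both have invariant $0$ if $v\ne v_0$ and $1/2$ if $v=v_0$.

It follows that
\[
\sum_u\inv_u\beta=\sum_{u\mid v_0}\frac{[E_u:F_{v_0}]}{2}=\frac{[E:F]}{2}\neq 0\quad\text{in }\Q/\Z,
\]
which contradicts reciprocity.
\end{proof}

\begin{prop}\label{P4.2}
Theorem\;{\rm\ref{T1.3}} holds for $n\ge 6$.
\end{prop}
\begin{proof}
\emph{The polynomials.} Fix a finite nondyadic place $v_0$, with prime ideal $\fp$, and an element $d\in\fp\setminus\fp^2$. Choose monic $G_1,G_2,H\in\cO_F[T]$ such that
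\[
G_1\equiv T^2-d,\quad G_2\equiv (T-1)^2-d,\quad H\equiv T(T-1)(T-2)^{n-6}\pmod{\fp^2}
\]
and $P=G_1G_2H$ is separable. A coset of $\fp^2$ is infinite, so the polynomials $P$ obtained in this way are Zariski dense among monic polynomials of degree $n$.

The polynomials $G_1(T)$ and $G_2(T+1)$ are Eisenstein at $\fp$, hence irreducible. Modulo $\fp^2$ we have $\Res(G_1,G_2)\equiv 1-4d$ and
\[
c_1\equiv -d(1-4d)(1-d)(4-d)^{n-6},\qquad c_2\equiv -d(1-4d)(1-d)^{n-5}.
\]
So at $v_0$ the resultant is a unit, and $c_1,c_2$ have valuation $1$.

\emph{The scalars.} The polynomials $G_1,G_2,P$ are independent modulo squares in $\overline F(T)^*$. Therefore the smooth affine curve
\begin{equation}\label{E4.2.1}
y_1^2=c_1G_1(t),\qquad y_2^2=c_2G_2(t),\qquad y_3^2=P(t)\neq 0
\end{equation}
is geometrically irreducible. By the Weil estimates and Hensel's lemma it has points over almost all $F_v$. Let $S$ be a finite set containing the exceptions, the archimedean places and the divisors of $2c_1c_2$. In particular $v_0\in S$.

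By weak approximation, choose $a\in F^*$ that is a nonsquare unit at $v_0$ and a square at the other places of $S$. Let $S'$ consist of $S$ and the finite places where $a$ is not a unit. By \eqref{N2.1}(g), choose $b\in F^*$ that is a nonsquare unit at $v_0$, a square at the other places of $S'$, and a unit outside $S'$ except at one place $v_1$, where it has valuation $1$.

The algebra $(a,b)$ splits at every $v\neq v_1$, because either $b$ is a square, or $v$ is nondyadic and $a,b$ are units. By reciprocity it splits at $v_1$ as well, so $a$ is a square at $v_1$. The hypotheses of Proposition\;\ref{P4.1} now hold, and we obtain property (2) of Theorem\;\ref{T1.3}.

\emph{The local members.} For $v\in S$ take $(\lambda,\mu)=(1,0)$, so that $P(\lambda,\mu)=1$, $\alpha_1=(a,c_1)$ and $\alpha_2=(b,c_2)$. These algebras are both split if $v\neq v_0$, and both nonsplit if $v=v_0$. For $v\notin S$ take $(\lambda,\mu)=(t,1)$, where $t$ comes from an $F_v$-point of \eqref{E4.2.1}. Then $P(\lambda,\mu)$ is a nonzero square and $\alpha_1=\alpha_2=0$. In all cases Lemmas\;\ref{L3.4}(2) and \ref{L3.2}(2) show that $Q_{\lambda,\mu}$ is nondegenerate of index $\half$ over $F_v$. This is property (1).

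\emph{Density.} The set of pairs with properties (1) and (2) is stable under $\mathrm{GL}_n(F)$. So its Zariski closure $Z$ is stable under $\mathrm{GL}_n(\overline F)$. By \eqref{N2.2}, $Z$ contains the whole fibre of the map $(f,g)\mapsto\det(Tf+g)/\det f$ over each polynomial $P$ chosen above. This map is dominant. If the complement of $Z$ were nonempty, its image would contain a nonempty open set, and hence one of these $P$. This is impossible.
\end{proof}

\newpara\label{E4.3} {\bf Proof of Theorem\;\ref{T1.4}.} Take $F=\Q$, $a=2$, $b=-7$ and
\[
G_1=(T+1)^2-12,\qquad G_2=(T-1)^2-12,\qquad H=T(T^2-1)(T^2-9).
\]
We first identify the twisted pencil. We have $P'(0)=9\cdot 121$, $P'(\pm1)=-16\cdot 96$ and $P'(\pm3)=-144\cdot 32$. Hence, in suitable coordinates,
\[
B_3=\dgf{\lambda,\,-6(\lambda-\mu),\,-6(\lambda+\mu),\,-2(\lambda-3\mu),\,-2(\lambda+3\mu)}.
\]
At the root $\eta=1+2\sqrt3$ of $G_2$ we have
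\[
G_2'(\eta)=4\sqrt3,\qquad G_1(\eta)=4\eta,\qquad H(\eta)=16\sqrt3\,(1+\sqrt3)^2\,\eta .
\]
So $P'(\eta)$ is a square in $\Q(\sqrt3)$. The number $-\eta$ is a root of $G_1$, and $P'(-\eta)=P'(\eta)$. After a change of variables independent of $(\lambda,\mu)$, the forms $B_1$ and $B_2$ thus become $\mathrm{Tr}((\lambda+\mu\eta)x^2)$ and $\mathrm{Tr}((\lambda-\mu\eta)x^2)$. With $x=y+z\sqrt3$ this reads
\begin{align*}
B_1&=2\big((\lambda+\mu)(y^2+3z^2)+12\mu yz\big),\\
B_2&=2\big((\lambda-\mu)(y^2+3z^2)-12\mu yz\big).
\end{align*}
After the factor $4$ in $2B_1$ is absorbed into the variables, $2B_1\bot(-7)B_2\bot B_3$ is the form $\lambda f+\mu g$ of the theorem.

Taking norms above gives $\Res(G_1,G_2)=-176$ and $c_1=c_2=-3\cdot 2^{14}\cdot 11^2$. Both $2$ and $-7$ are nonsquare units at $3$. Moreover $2$ is a square in $\mathbb R$ and in $\Q_7$, while $-7$ is a square in $\Q_2$ and in $\Q_{11}$. So Proposition\;\ref{P4.1} applies with $v_0=3$, and $w(E)\le 3$ whenever $[E:\Q]$ is odd.

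At $v=\infty$ and $v=7$ we have $\alpha_1=0$ for all members. Lemma\;\ref{L2.3} gives a nondegenerate member with $B_2$ isotropic, and for it $\alpha_2=0$ too. At $v=2$ and $v=11$ exchange the roles of $B_1$ and $B_2$. At every other prime, the member with $(\lambda,\mu)=(1,0)$ has $\alpha_1=\alpha_2$. By Lemmas\;\ref{L3.4}(2) and \ref{L3.2}(2), $w(\Q_v)=4$ for all $v$. Finally $w(E)\ge w(\Q)\ge 3$ by Proposition\;\ref{P2.5}.\qed

\begin{remark}\label{R4.4}
Nonsingularity is needed in Theorem\;\ref{T1.2}. Take the data of Proposition\;\ref{P4.2} and the pencil $\varphi$ of \eqref{E3.4.1}. For $j\ge0$ consider the pencil $\varphi\bot\lambda\bH^j$ in $8+2j$ variables. The local parameters chosen in that proof give nondegenerate hyperbolic members over all $F_v$. A nondegenerate member over $F$ has square signed discriminant, and the proof of Proposition\;\ref{P4.1} shows that $\alpha_1\neq\alpha_2$. So its anisotropic kernel has dimension at least $4$, and the global index falls short of the local one by at least $2$.
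\end{remark}

\section{Pencils in four and five variables}\label{sec5}

\newpara\label{N5.1} For a nonsingular pencil with $n\ge4$, let $X\subset\bP^{n-1}$ be the smooth variety $f=g=0$. Over any extension $E$ of $F$, \emph{some member vanishes on a subspace of dimension $2$ if and only if $X$ has a point of degree at most $2$ over $E$.}

Indeed, if one member vanishes on a projective line, then a second member has a zero of degree at most $2$ on that line. Conversely, a point of degree $2$, or a rational point together with a tangent direction, gives a closed subscheme of $X_E$ of degree $2$. It spans a line, and the restrictions of $f$ and $g$ to this line are linearly dependent.

\medskip

For $n=4$ we thus need a curve of genus one and index $4$ whose local indices divide $2$. The construction below is in the spirit of Cassels' example of a curve whose index exceeds its period \cite{Cas63}.

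\begin{prop}\label{P5.2}
Theorem\;{\rm\ref{T1.3}} holds for $n=4$.
\end{prop}
\begin{proof}
Let $\Sigma\subset F^*/F^{*2}$ be the finite group of classes that have even valuation at all finite nondyadic places. It contains $-1$ and $2$. By Chebotarev's theorem there are infinitely many finite nondyadic places at which all elements of $\Sigma$ are squares. Choose two of them, $v_1$ and $v_2$. By the Weil estimates we may take their residue fields so large that the quadratic characters of $t,\,t-1,\,t+1$ assume all eight sign patterns. Let $(a,b)$ be the quaternion algebra over $F$ ramified exactly at $v_1$ and $v_2$. Consider the nonsingular pencil
\[
Q_{\lambda,\mu}=\dgf{\mu,\,-a\lambda,\,-b(\lambda-\mu),\,ab(\lambda+\mu)} .
\]
If $t^3-t$ is a nonzero square, then $Q_{t,1}$ is the norm form of $(at,\,b(t-1))$.

For $v\neq v_1,v_2$, take for $t$ a square in $F_v$ of large absolute value. Then $t\pm1$ are squares as well, and $Q_{t,1}$ is hyperbolic. At $v=v_i$, one of $a,b$ has odd valuation. If $a$ does, choose $t$ to be a square unit with $t-1$ and $t+1$ nonsquare units. Otherwise choose $t-1$ to be a square unit with $t$ and $t+1$ nonsquare units. In either case $(at,\,b(t-1))$ differs from $(a,b)$ over $F_v$, so it is split. This proves property (1).

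Suppose that a member over $F$ vanishes on a subspace of dimension $2$. If it is nondegenerate, it is hyperbolic, and we may scale it to be $Q_{t,1}$ with $t^3-t\in F^{*2}$. At a finite nondyadic place, either $t,\,t-1,\,t+1$ have the same negative valuation, or at most one of them is a nonunit. Hence all three lie in $\Sigma$. Over $F_{v_1}$ the member is then the anisotropic form $\dgf{1,-a,-b,ab}$, a contradiction. If the member is degenerate, we may take $(\lambda,\mu)=(1,0)$, $(0,1)$ or $(\pm1,1)$. Since $-1$ and $2$ are squares at $v_1$, its nondegenerate part is a ternary subform of the same anisotropic form. This is again a contradiction.

Finally, suppose that such a member exists over an extension of odd degree. By \eqref{N5.1}, the genus one curve $X$ has a closed point whose degree over $F$ is not divisible by $4$. A hyperplane section has degree $4$, so $X$ has a divisor of degree $2$ over $F$. By the Riemann--Roch theorem it has an effective one. Then \eqref{N5.1} gives a member over $F$ of the kind just excluded.
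\end{proof}

The next statement is a translation of results of Creutz and Viray.

\begin{prop}\label{P5.3}
There is a nonsingular pencil in five variables over $\Q$ with $\wloc=2$ and $w(\Q)=1$.
\end{prop}
\begin{proof}
By \cite{CV24}, there is a smooth intersection of two quadrics in $\bP^4_{\Q}$ with no point of degree at most $2$. Its pencil has $w(\Q)=1$ by \eqref{N5.1} and Lemma\;\ref{L2.3}. By \cite{CV23}, every smooth intersection of two quadrics in $\bP^4$ over a local field has a point of degree at most $2$. So $\wloc=2$ by \eqref{N5.1} and Lemma\;\ref{L2.4}.
\end{proof}

\begin{remark}\label{R5.4}
The value $n=5$ must be excluded from Theorem\;\ref{T1.3}. By \cite{CV23}, a smooth intersection of two quadrics in $\bP^4$ over a number field has a zero-cycle of degree $2$, hence a closed point of degree not divisible by $4$. Let $E$ be the fixed field of a Sylow $2$-subgroup in a Galois closure of its residue field. Then $[E:F]$ is odd and there is a point of degree at most $2$ over $E$. By \eqref{N5.1}, property (2) of Theorem\;\ref{T1.3} never holds for $n=5$.
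\end{remark}

\section{Pencils with irreducible discriminant for $n$ odd}\label{sec6}

We prove Theorem\;\ref{T1.6} by Salberger's method of constructing closed points from a single prime element (\cite{Sal88}, see also \cite{CS94}). Write $n=2m+1$. By Theorem\;\ref{T1.2} we may assume that $\wloc=m$.

\medskip

\newpara\label{N6.1} Since $\Delta$ is irreducible, $f$ is nondegenerate. Put $P(T)=\det(Tf+g)/\det f$, and let $A=F[T]/(P)=F(\theta)$, which is a field. Let $S$ be a finite set of places such that every $v\notin S$ is good and $\det f$ is a unit at $v$. For $v\notin S$, the ring $\cO_v[\theta]$ is the maximal order of $A\otimes F_v$.

For $v\in S$, let $U_v$ be the set of $t\in F_v$ such that $tf+g$ is nondegenerate of index $m$. It is open and nonempty by \eqref{N2.1}(b).

By \eqref{N2.2} and Lemma\;\ref{L3.2}(1), the forms $f$ and $g$ vanish on a common subspace of dimension $m$ over some finite extension of $F$. Fix a place $v_1\notin S$ that splits completely in this extension. Then every nondegenerate member over an extension of $F_{v_1}$ has index $m$.

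\begin{lemma}\label{L6.2}
There is a monic separable polynomial $R\in F[T]$ of degree $2n+1$ with the following properties:
\begin{enumerate}
\item For finite $v\in S$, all roots of $R$ lie in $U_v$. For real $v$, all real roots of $R$ lie in $U_v$.
\item $R$ is integral outside $S\cup\{v_1\}$.
\item $R(\theta)$ is a unit at all places of $A$ not lying over $S$, except for one place at which it has valuation $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $v\in S$, let $R_v^0$ be a monic polynomial of degree $2n+1$ with $2n+1$ distinct roots in $U_v$. Then $R_v^0(\theta)$ is invertible in $A\otimes F_v$. For real $v$, pick $t_v\in U_v$. By \eqref{N2.1}(g) there is $\xi\in A^*$ with the valuations required in (3), such that $\xi$ is as close as we like to $R_v^0(\theta)$ for finite $v\in S$, and $\xi/(\theta-t_v)$ is a square in $A\otimes F_v$ for real $v$.

We next find monic $R_v\in F_v[T]$ of degree $2n+1$ with $R_v(\theta)=\xi$. For finite $v\in S$, add a small polynomial of degree less than $n$ to $R_v^0$. The roots remain distinct and in $U_v$. For real $v$, choose $h_v$ of degree less than $n$ with $h_v(\theta)^2=\xi/(\theta-t_v)$, and put
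\[
R_v=(T-t_v)(P^2+h_v^2).
\]
Since $h_v$ and $P$ are coprime, $t_v$ is the only real root of $R_v$, and it is simple.

Write $\xi=\rho(\theta)$ with $\rho\in F[T]$ of degree less than $n$. Then $\rho$ is integral outside $S$, and $R_v=\rho+Pk_v$ with $k_v$ monic of degree $n+1$. By strong approximation there is a monic $k\in F[T]$ of degree $n+1$, integral outside $S\cup\{v_1\}$ and close to every $k_v$. Then $R=\rho+Pk$ satisfies (1)--(3). It is separable because its roots are distinct at the dyadic places, which belong to $S$.
\end{proof}

\begin{proof}[Proof of Theorem\;{\rm\ref{T1.6}}]
Since $\deg R$ is odd, $R$ has a root $\tau$ such that $E=F(\tau)$ has odd degree over $F$. As $R(\theta)\neq0$ and $P$ is irreducible, $P(\tau)\neq 0$. So $q=\tau f+g$ is a nondegenerate member over $E$.

The form $q$ has index $m$ at the complex places. It has index $m$ at the other places over $S$ by Lemma\;\ref{L6.2}(1), and at the places over $v_1$ by \eqref{N6.1}. At any other place $\tau$ is integral. If $P(\tau)$ is a unit there, then $q$ is unimodular and has index $m$ by \eqref{N2.1}(c).

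We claim that at most one place of $E$ remains. For $v\notin S\cup\{v_1\}$ put $C=\cO_v[T]/(R)$. Then
\[
C/PC\cong\cO_v[\theta]/(R(\theta)).
\]
By Lemma\;\ref{L6.2}(3) this ring is zero, except for at most one $v$, for which it is a field. In the exceptional case $PC$ is a maximal ideal generated by a nonzerodivisor, so the localization of $C$ at $PC$ is a discrete valuation ring. Hence $P$ is a nonunit in exactly one field factor of $F_v[T]/(R)$. The completions of $E$ over $v$ are among these factors, and the claim follows.

The Clifford invariant of $q$ therefore vanishes at all places of $E$, with at most one finite exception. By reciprocity it vanishes there too, and $q$ has index $m$ at that place by \eqref{N2.1}(e). Thus $\ind q=m$ by \eqref{N2.1}(a).
\end{proof}

\end{document}
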